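# Critical probabilities for line percolation and for bootstrap percolation on the Hamming torus in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every dimension $d$ and every sufficiently large threshold $r$, we determine up to a constant factor the critical probabilities of line percolation and of $r$-neighbour bootstrap percolation on the Hamming torus $[n]^d$. We do the same for the appearance of an infected $K$-dimensional flat, for every $K\ge2$. None of these thresholds is sharp, and their exponents are distinct for $2\le K\le d-1$. We also show that the critical exponents exist for every $r$.

## 1. Introduction

A *$k$-flat* of $[n]^d$ is a set obtained by fixing $d-k$ coordinates. Lines and planes are 1-flats and 2-flats. Two points are *neighbours* if they differ in exactly one coordinate. Fix $r\ge2$, infect each point independently with probability $p$, and let the infection spread by one of two rules.

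* **(L) Line percolation.** A line containing $r$ infected points becomes completely infected.
* **(H) Bootstrap percolation on the Hamming torus.** A point with $r$ infected neighbours becomes infected.

Let $\vartheta_K(p)$ be the probability that some $K$-flat is eventually completely infected, and define $p_c(K)$ by $\vartheta_K(p_c(K))=1/2$. Thus $p_c(d)$ is the critical probability for percolation.

### Previous results

Balister, Bollobás, Lee and Narayanan [1] introduced (L) and found the order of $p_c(d)$ for $d=2,3$. They named higher dimensions as the chief open problem, and asked for a proof that there is no sharp threshold in any dimension.

Gravner, Hoffman, Pfeiffer and Sivakoff [2] solved (H) for $d=2$, and found the exponent for several small $r$ when $d=3$. For $d\ge3$, $K\ge2$ and large $r$ they proved $p_c(K)=n^{-1-2/r-\Theta(r^{-3/2})}$. They conjectured that $p_c(K)$ is asymptotic to a constant times a power of $n$, and asked whether the exponents for different $K$ are distinct when $r>2$. Slivken [6] solved (H) for $r=2$. Gravner, Sivakoff and Slivken [3] treated general rules in two dimensions.

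### New results

Write $t_+=\max(t,0)$, and let $\alpha\geq0$. For (L), define a symmetric function $f$ of vectors of nonnegative integers. In one variable, $f(x)=\alpha x$. In more variables, $f(\mathbf x)=0$ if some entry is $0$, and otherwise
$$f(\mathbf x)=f(\mathbf x-e_i)+\big(f(\mathbf x_{-i})-1\big)_+, \tag{1}$$
where $x_i$ is a largest entry and $\mathbf x_{-i}$ is obtained by deleting it. Put $F_k=f(r,\dots,r)$, with $k$ entries.

For (H), put $F_k=g_k(r)$, where
$$g_1(x)=\alpha\lceil x/2\rceil,\qquad g_{k+1}(x)=\sum_{y=1}^x\big(g_k(y)-1\big)_+. \tag{2}$$

As a function of $\alpha$, each $F_k$ is nonnegative, convex, unbounded and piecewise linear with integer coefficients, and it vanishes at $0$. So for $2\le K\le d-1$ the equation
$$F_K=d-K$$
has a unique solution $\alpha_K$, which is rational. Put $\alpha_d=\alpha_{d-1}$.

**Theorem 1.** *For every $d\ge3$ there is $r_0(d)$ such that, in both models, for all $r\ge r_0(d)$ and $2\le K\le d$,*
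$$p_c(K)=\Theta\big(n^{-1-\alpha_K}\big).$$
*Moreover, $\liminf_n\vartheta_K(cn^{-1-\alpha_K})>0$ for every $c>0$, so the threshold is not sharp.*

For (L) with $d=3$, this is the exponent found in [1]. Each further dimension adds a term on a new scale.

**Theorem 2.** *Write $\alpha_K=1/(r-\gamma_K)$ in (L) and $\alpha_K=2/(r-\gamma_K)$ in (H). For fixed $2\le K\le d-1$, as $r\to\infty$,*
$$\gamma_K=\sum_{k=1}^{K-2}a_k\,r^{1/2^k}+\sqrt{d-K}\;a_{K-1}\,r^{1/2^{K-1}}+O(1).$$
*In (H), $a_k=2^{1/2^k}$. In (L), $a_k=2^{1-k}b_1\cdots b_k$, where $b_0=1$ and $b_k=\sqrt{2kb_{k-1}/(k+1)}$. In particular, $\alpha_2>\dots>\alpha_{d-1}$ for large $r$.*

For percolation this gives $d-2$ terms:
$$\text{(L)}\quad\gamma_d=r^{1/2}+\frac{r^{1/4}}{\sqrt3}+\frac{r^{1/8}}{2\cdot3^{1/4}}+\cdots+O(1),\qquad\quad \text{(H)}\quad\gamma_d=\sum_{k=1}^{d-2}(2r)^{1/2^k}+O(1).$$

**Theorem 3.** *In both models, for all $r\ge2$, $d\ge3$ and $2\le K\le d$, there is $\beta_K\ge1+\alpha_K$ such that $p_c(K)=n^{-\beta_K+o(1)}$.*

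Thus, for large $r$, we settle both problems of [1], answer the question of [2], and prove the conjectured power law up to a constant factor. We do not find the leading constant, and we do not prove that $\beta_K=1+\alpha_K$ for $r<r_0(d)$.

The upper bound iterates the constructions of [1, 2]. The main work is the lower bound. A flat can be infected with help from flats that cross it, and these may have been helped in turn, along arbitrarily long chains. In three dimensions, the proof in [1] uses the fact that helping lines are rarer than initial points. We show in every dimension that each helper costs more than it saves, and that this cost is certified by a bounded set of initial points. The lower bound then follows from a first-moment calculation.

## 2. The recursions

**Lemma 4.** *The function $f$ is nondecreasing and convex in each variable. In at least two variables, for every $i$ with $x_i\ge1$,*
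$$f(\mathbf x)-f(\mathbf x-e_i)\le\big(f(\mathbf x_{-i})-1\big)_+. \tag{3}$$

*Proof.* Induct on the number of variables, and then on the sum of the entries. The function $\psi=(f-1)_+$ of one fewer variable is convex in each variable.

For a largest entry, (3) is (1). Otherwise let $\mathbf x=(a,b,\mathbf z)$, with $a$ largest and $1\le b<a$. By (1), convexity of $\psi$ and induction,
$$\begin{aligned}f(a,b,\mathbf z)-f(a,b-1,\mathbf z)&=\psi(b,\mathbf z)-\psi(b-1,\mathbf z)+f(a-1,b,\mathbf z)-f(a-1,b-1,\mathbf z)\\&\le\psi(a,\mathbf z)-\psi(a-1,\mathbf z)+\psi(a-1,\mathbf z).\end{aligned}$$
This proves (3).

Now let $z_1\geq1$ be the largest entry of $\mathbf z$. On $0\le m\le z_1$, the function $f(m,\mathbf z)=\psi(m,\mathbf z_{-1})+f(m,\mathbf z-e_1)$ is convex, by induction on the sum of $\mathbf z$. All later increments equal $\psi(\mathbf z)$, the largest value allowed by (3). So $f(\cdot,\mathbf z)$ is convex. It is nonnegative and vanishes at $0$, so it is nondecreasing. ∎

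Clearly each $g_k$ is nondecreasing, and is convex if $k\ge2$.

Until Section 8, fix $2\le K\le d-1$ and $\alpha=\alpha_K$. Except in Section 3, $r$ is large, and asymptotic notation refers to $r\to\infty$ with constants depending only on $d$. Put
$$N_k=r^{1/2^k},\qquad \varepsilon_0=\alpha,\qquad\varepsilon_k=F_k-1\quad(1\le k<K).$$
Note that $N_k^2=N_{k-1}$. Let $m_k$ be the least $a$ such that $f(r-a,r,\dots,r)=0$ (with $k$ entries) in (L), or $g_k(r-a)=0$ in (H).

We have $F_{k+1}\ge F_k-1$, and $F_k\le1$ implies $F_{k+1}=0$. Hence $1<F_k\le d$ for $k<K$. By (2) and (3), for $k\le K$ and arguments at most $r$,

$$\text{lowering one argument by 1 lowers the $k$th function by at most }\varepsilon_{k-1}. \tag{4}$$

**Lemma 5.** *For $0\le k<K$, we have $\varepsilon_k=\Theta(1/N_k)$ and $m_{k+1}=O(N_k)$.*

*Proof.* Unrolling the recursions gives, for $k\geq1$,
$$F_{k+1}=\sum_{j\ge0}(F_{k,j}-1)_+. \tag{5}$$
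In (H), $F_{k,j}=g_k(r-j)$. In (L), $F_{k,j}$ is the value of $f$ at the $k$-vector whose entries differ by at most one and sum to $kr-j+\lfloor j/(k+1)\rfloor$. Terms with a negative argument are zero.

By (4), $F_{k,j}\ge F_k-j\varepsilon_{k-1}$, so $d\ge F_{k+1}\ge\varepsilon_k^2/(2\varepsilon_{k-1})$. Since $\varepsilon_0\le2d/r$, induction gives $\varepsilon_k=O(1/N_k)$.

Next, $m_1=r$, and we claim that $m_{k+1}\le2\varepsilon_km_k+2$. If lowering one argument from $r$ to $r-a$ makes the $k$th function at most $1$, then $m_{k+1}\le a$, by (2) or repeated use of (3). For a convex function, $a=\lceil\varepsilon_km_k\rceil$ suffices, since the resulting value is at most $(1-\varepsilon_k)F_k\le1$. For $g_1$, the choice $a=\lceil2r\varepsilon_1\rceil+1$ suffices, since $\alpha>1/r$.

Hence $m_{k+1}=O(N_k)$. Finally, (4) gives $1\le F_{k+1}\le m_{k+1}\varepsilon_k$, which is the required lower bound on $\varepsilon_k$. ∎

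*Proof of Theorem 2.* In (L), put $\lambda_k=k/(k+1)$ and $b_0=1$. In (H), put $\lambda_1=1/2$, $\lambda_k=1$ for $k\ge2$, and $b_0=2$. Let $b_k=\sqrt{2\lambda_kb_{k-1}}$. For $1\le k<K$ and $j=O(N_k)$,
$$F_{k,j}=F_k-\lambda_kj\varepsilon_{k-1}+O(\varepsilon_{k-1}).$$
This is immediate for $k=1$. For $k\ge2$, the difference $F_k-F_{k,j}$ is the sum of the first $\lambda_kj+O(1)$ terms of the expansion (5) of $F_k$. Each term is $\varepsilon_{k-1}-O(j\varepsilon_{k-2})$, and $j^2\varepsilon_{k-2}=O(\varepsilon_{k-1})$.

The terms of (5) are nonincreasing, so only $O(N_k)$ of them are nonzero. Summing them gives
$$F_{k+1}=\frac{\varepsilon_k^2}{2\lambda_k\varepsilon_{k-1}}+O(1/N_k).$$
With $y_k=N_k\varepsilon_k/b_k$, this says $y_k^2=y_{k-1}F_{k+1}(1+O(1/N_k))$. Starting from $y_0=1+O(1/N_1)$, induction gives
$$y_k=1+\tfrac12\varepsilon_{k+1}+O(1/N_k)\quad(1\le k\le K-2),\qquad y_{K-1}=\sqrt{d-K}+O(1/N_{K-1}).$$
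The first relation says $N_ky_k=N_k+\frac12b_{k+1}N_{k+1}y_{k+1}+O(1)$. Substitute it repeatedly into
$$\gamma_K=r-b_0/\alpha=r\varepsilon_1+O(1)=b_1N_1y_1+O(1).$$
This gives the expansion with $a_k=2^{1-k}b_1\cdots b_k$. In (H), $b_k=2^{1-1/2^k}$ for $k\ge1$, so $a_k=2^{1/2^k}$. ∎

## 3. The upper bound

In this section $r\ge2$ is arbitrary, $p=cn^{-1-\alpha}$ with $c>0$ fixed, and $n\to\infty$. A box is *spanned* if its own initial points infect it. Consider $k$-dimensional boxes with sides $n-O(1)$. We claim that, for every $c$, the probability of being spanned is

* $\Omega(n^{-f(\mathbf x)})$ in (L), with threshold $x_i$ for lines in direction $i$;
* $\Omega(n^{-g_k(x)})$ in (H), with threshold $x$ and $k\ge2$.

The case $k=1$ of (L) is clear, as is the case of a zero threshold.

For $k=2$ in (H), ask for lines numbered $j=0,\dots,x-1$, alternately horizontal and vertical, such that line $j$ has $\lceil(x-j)/2\rceil$ initial points off the other lines. The crossings of line $0$ with lines $1,3,\dots$ become infected in turn, and then line $0$ fills. What remains is the same configuration for threshold $x-1$, so the box is spanned.

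To estimate the probability, split each side into $x+1$ nearly equal blocks numbered $0,\dots,x$. Seek line $j$ at a position in block $j$, with its points in block $x$. These events are independent and have probabilities $\Omega(n^{-(g_1(x-j)-1)_+})$. Their product is $\Omega(n^{-g_2(x)})$.

For the induction step, use two independent sets of density $p/2$. Suppose a hyperplane is spanned with probability $\Omega(n^{-t})$. Then the first set spans one of the $n-O(1)$ parallel hyperplanes with probability $\Omega(n^{-(t-1)_+})$. In the rest of the box the threshold drops by one: in the perpendicular direction for (L), and overall for (H). Applying induction to the second set gives (1) and (2), and proves the claim.

There are $n^{d-K}$ disjoint parallel $K$-flats, and $F_K=d-K$. So at least $r$ of them are spanned with probability bounded away from zero. When $K=d-1$, this implies percolation. Taking a union of independent copies makes the probability exceed $1/2$ for large $c$. This proves the upper bound and the last assertion of Theorem 1, for every $r$.

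## 4. An accelerated process

From now on a *coordinate* is a pair $(i,a)\in[d]\times[n]$, said to have direction $i$. A point is regarded as its set of $d$ coordinates. A *face* is a subset $\sigma$ of a point. It represents the flat of all points containing $\sigma$, and has dimension $d-|\sigma|$. Inclusions between faces always refer to coordinate sets, so a smaller face represents a larger flat. We write $V(B)$ for the union of a family $B$ of faces.

*Bounded* means bounded in terms of $r$ and $d$. Call $A\subseteq[n]^d$ *sparse* if
$$|V(B)|>(1+\alpha)|B|\qquad\text{for all nonempty }B\subseteq A\text{ with }|B|\le Q.$$
We apply this inequality only to sets whose size is bounded independently of $Q$, and we take $Q=Q(r,d)$ larger than those bounds.

**Proposition 6.** *If $r\geq r_0(d)$ and $n$ is large, a sparse set does not infect any $K$-flat.*

For $p=cn^{-1-\alpha}$ with $c\le1$, the expected number of sets $B$ violating sparsity is at most $C(r,d)\,c$. So Proposition 6 completes the proof of Theorem 1.

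We prove it in Sections 4–7. Suppose that a sparse set $A$ infects a $K$-flat, and fix an order in which the points become infected one at a time. By sparsity, every line contains fewer than $d/\alpha$ points of $A$.

### Objects

We create a sequence of faces called *objects*, each with a *level*, and we *mark* certain faces. A face is *covered* if it contains a marked face. Let $U$ be the current set of covered points.

An object $G$ of level $k$ is a *child* of every face $\tau\subset G$ of dimension $k+1$. Its *labels*, as a child of $\tau$, are the elements of $G\setminus\tau$.

Put $M_k=dm_k=O(N_{k-1})$. Repeatedly perform the first applicable step below. Stop when neither applies or when an object of level $K$ is created.

1. If an uncovered face of some dimension $k\in[2,K]$ has at least $M_k$ children, choose one with $k$ maximal. Make it an object of level $k$, and mark it.
2. If some point outside $A\cup U$ is eventually infected, let $s$ be the first such point. Create an object $G$ of level 1, called a *seed*, as follows.
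   * In (L), $G$ is a line through $s$ containing $r$ points infected before $s$. Mark this line.
   * In (H), $G=s$. Mark all $d$ lines through $s$.

   Let $S(G)$ be the set of points of $A$ newly covered in this step. The *weight* of $G$ is $\omega(G)=\alpha|S(G)|$.

Write $\ell(G)$ for the number of labels of $G$. It is $2$ for seeds in (H), and $1$ otherwise. We use two facts repeatedly.

* Distinct children of a face have disjoint labels. For seeds in (H), this holds because no two seeds are collinear.
* If $u\notin\tau$ and $\tau\cup\{u\}$ is marked, then the object responsible for the mark is a child of $\tau$ with label $u$.

An object of level $K$ is eventually created. Otherwise, at the end, every uncovered face has boundedly many children. Each uncovered $\sigma$ then has boundedly many covered extensions $\sigma\cup\{u\}$. Descending one dimension at a time, we find in each $K$-flat an uncovered line, and on it a point outside $A\cup U$. This point is never infected, a contradiction.

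A *helper* of an object $G$ is a pair $(\tau,G')$, where $\tau\subsetneq G$ and $G'$ is a child of $\tau$ created before $G$. Its labels are $G'\setminus\tau$. Let $\bar h(G)$ be the number of helpers. Just before $G$ is created, each such $\tau$ is uncovered and would have priority over $G$. So, for $G$ of level $k$,
$$\bar h(G)=O(N_k),\quad\text{and only }O(N_{k+1})\text{ helpers have }\dim\tau>k+1. \tag{6}$$

### Residual costs

For an object $G$ of level $k$ and a set $Y$ of coordinates, define $\varphi(G,Y)$ as follows.

* In (L), it is $f\big(((r-|Y_i|)_+)_i\big)$. Here $i$ runs over the directions missing from $G$, and $Y_i$ is the part of $Y$ of direction $i$.
* In (H), it is $g_k((r-|Y|)_+)$ if $k\ge2$, and $\alpha(r-|Y|)_+$ if $k=1$.

For $k<K$ we have $\varphi(G,\emptyset)\ge\ell(G)+\varepsilon_k$. In (H), put $q=\lfloor1/\alpha\rfloor$ and $\xi=\alpha(q+1)-1\in(0,\alpha]$. In (L), put $\xi=0$.

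**(P1)** Adding a coordinate to $Y$ lowers $\varphi(G,Y)$ by an amount in $[0,\varepsilon_{k-1}]$.

**(P2)** If $k\ge2$ and $Y$ contains the labels of $M_k$ children of $G$, then $\varphi(G,Y)=0$.

**(P3)** If $G$ is a child of an object $\sigma$, then adding its labels to $Y$ lowers $\varphi(\sigma,Y)$ by at most $(\varphi(G,Y)-\ell(G))_+$. There is one *exceptional case*: the model is (H), $G$ is a seed, and $r-|Y|=2q+1$. In that case $\varphi(\sigma,Y)=\xi$.

**(P4)** If $G$ is a seed and $Y$ contains the labels of all its helpers, then $\omega(G)\ge\varphi(G,Y)$.

Properties (P1)–(P3) follow from Section 2 and the identity $g_2(x)-g_2(x-2)=(\alpha x-2)_+$, valid for $x\ne2q+1$.

For (P4), consider the $r$ points that infect $s$. They lie in $A\cup U$. Each has one coordinate outside $G$, and these coordinates are distinct. If the point lies in $U$, that coordinate is a label of a helper. The remaining points lie in $S(G)$.

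### Loads

The sets $S(G)$ are bounded and pairwise disjoint, and each point of $S(G)$ has exactly one coordinate outside $G$. Applying sparsity to their union gives
$$\omega(T):=\sum_{G\in T}\omega(G)<|V(T)|$$
for every bounded nonempty set $T$ of seeds.

By the fractional Hall theorem, every such $T$ has a *load*: a distribution of each seed's weight among its own coordinates in which every coordinate receives less than $1$ in total. Say that $T$ *forces $t$ on* a coordinate set $X$ if every load on $T$ sends at least $t$ to $X$. A load on a larger set of seeds restricts to a load on $T$.

## 5. Trees

Fix an object $\rho$ of level $k$ and, optionally, one *forbidden* coordinate outside $\rho$. We build a tree with root $\rho$ by running Grow$(\rho,\emptyset)$, defined below.

A helper $(\tau,G')$ of a node is *new* if $\tau$ is not contained in the node's parent in the tree. All helpers of the root are new. Let $h(\sigma)$ be the number of new helpers of the node $\sigma$.

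**Grow$(\sigma,Y)$.** Add to $Y$ the labels of all new helpers of $\sigma$. If $\sigma$ is a seed, stop. If $\sigma$ has level $j\ge2$, consider its first $M_j$ children $G$ in order of creation. Skip $G$ if one of the following holds, tested in this order:

* (a) the exceptional case of (P3) occurs;
* (b) $\varphi(G,Y)\le\ell(G)$, or $G$ is not a seed and its label is in $Y$;
* (c) $G$ contains the forbidden coordinate;
* (d) $G$ is a seed that is already a node.

If $G$ is not skipped, attach it below $\sigma$ and run Grow on $G$ with a copy of $Y$. Whether or not $G$ is skipped, then add its labels to $Y$.

The tree is bounded. Its number of nodes of level $j$ is at most
$$M_k\cdots M_{j+1}=O(N_{j-1}/N_{k-1}). \tag{7}$$

Let $B$ be the set of seeds in the tree, and let $W$ be the union of all nodes. Call a non-root node *crowded* if it shares a label with another node. Define
$$\nu=\omega(B)-\sum_{\sigma\ne\rho}\ell(\sigma),\qquad E=\#\{\text{crowded nodes}\}+\sum_{\sigma\ne\rho\text{ uncrowded}}\frac{h(\sigma)}{N_{\operatorname{level}(\sigma)}}.$$
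Each label receives less than $1$ in any load, so $B$ forces $\nu$ on $\rho$.

Let $J$ be the number of nodes at which (a) occurs. By (7),
$$\xi J=O\big(1/(N_1N_{k-1})\big). \tag{8}$$
Let $\iota=1$ if there is a forbidden coordinate, and $\iota=0$ otherwise.

**Lemma 7.** *There is $C=C(d)$ such that*
$$\nu\ge\varphi(\rho,\emptyset)-C\,\frac{\bar h(\rho)+\iota+E}{N_{k-1}}-\xi J.$$

*Proof.* After the first instruction of Grow$(\sigma,Y)$, the set $Y$ contains the labels of all helpers of $\sigma$. Indeed, a helper that is not new is either a helper of the parent or an earlier child of the parent. So (P4) applies to every seed in the tree.

At any other node $\sigma$, the value $\varphi(\sigma,Y)$ falls to zero during the call, by (P2). By (P3), an attached child $G$ lowers it by at most $\varphi(G,Y)-\ell(G)$. Call every other decrease, at any node, a *loss*. Induction up the tree shows that $\nu$ is at least $\varphi(\rho,\emptyset)$ minus the total loss. We bound the losses using (P1).

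*New helpers.* At a node of level $j$ they lose $O(h(\sigma)/N_{j-1})$. For a non-root node, this is $O\big((h(\sigma)/N_j)/N_{k-1}\big)$, and $h(\sigma)/N_j=O(1)$ by (6). Their total loss is therefore $O((\bar h(\rho)+E)/N_{k-1})$.

*Rules (a)–(c).* Rule (a) loses at most $\xi J$ in total, and rule (b) loses nothing. Rule (c) applies at most once per node, and loses $O(1/N_{j-1})$ at level $j$. By (7), its total loss is $O(\iota/N_{k-1})$.

*Rule (d).* Suppose it applies to a child $G$ of a node $\sigma$, necessarily of level 2. The label of $\sigma$ lies in $G\setminus\rho$, so it is also a label on the path to the earlier occurrence of $G$. Thus $\sigma$ is crowded.

That path leaves the path to $\sigma$ at an earlier sibling of $\sigma$ or of one of its ancestors. Let $z$ be the label of this sibling. Then $z\in G$, while rule (b) ensures $z\notin\sigma$. So $z$ is a label of $G$ as a child of $\sigma$, and hence determines $G$. There are at most $M_3+\dots+M_k=O(N_2)$ choices for $z$. Rule (d) therefore loses $O(N_2/N_1)=O(1/N_{k-1})$ per crowded node. ∎

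## 6. Helpers cost more than they save

In Lemma 7, a helper of a level-$j$ node saves $O(1/N_{j-1})$. We now show that such helpers consume, on average, the much larger amount $\Omega(1/N_j)$ of the capacity of $W$.

Let $T(G,y)$ be the set of seeds of the tree with root $G$ and forbidden coordinate $y\notin G$. Each of these seeds contains $G$ and avoids $y$.

A level-$k$ child of $\tau$ is *early* if it is among the first $\lceil\eta N_k\rceil$ children of $\tau$. An object is *normal* if it is early for every face of which it is a child. By (6), a normal object $G$ of level $k$ has $\bar h(G)\le2^d\eta N_k+O(N_{k+1})$.

By Lemma 5, we can fix $\eta\in(0,1/2)$ and then $\kappa>0$, depending only on $d$, so that for large $r$ and $1\le k<K$,
$$C\bar h(G)/N_{k-1}\le\varepsilon_k/4\ \text{ for normal $G$ of level $k$},\qquad \eta N_k\varepsilon_k\ge8d\kappa. \tag{9}$$

Call an object $G$ of level $k<K$ *good* if it has the following two properties.

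**(A)** For every $y\notin G$, the set $T(G,y)$ forces $\ell(G)+\frac34\varepsilon_k-C\bar h(G)/N_{k-1}$ on $G$.

**(B)** If $G$ is a child of $\tau$ that is not early, then some set of seeds, all containing $\tau$, forces $\ell(G)+\kappa$ on $G$. This set is a union of at most $N_k+1$ sets $T(G',y')$, with each $G'$ created no later than $G$.

By (6) and (9), property (A) implies that $T(G,y)$ forces $\ell(G)-o(1)$ on $G$. If $G$ is normal, it forces $\ell(G)+\varepsilon_k/2$.

Every good early child $G$ of $\tau$ has a *certificate*: a bounded set of seeds, each containing a label of $G$, that forces $\varepsilon_k/2$ on $\tau$.

* If $G$ is normal, any $T(G,y)$ is a certificate.
* Otherwise $G$ is a non-early child of some $\tau'\ne\tau$. The face $\tau'$ contains an element of $G\setminus\tau$, so (B) supplies a certificate. This certificate even forces $\kappa$ on $\tau$.

The next lemma controls the overlaps between certificates.

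**Lemma 8.** *Let $B$ be a bounded set of seeds, and let $W\supseteq V(B)$ be a nonempty set of coordinates. Consider a bounded set of triples $(u,\tau,G)$ such that*

* *$u\in\tau\subseteq W$, and triples with the same $u$ have the same $\tau$;*
* *$G$ is a good early child of $\tau$;*
* *some set $T(G,y)$ is disjoint from $B$.*

*Then*
$$|W|>\omega(B)+\frac1{6d^2}\sum_{(u,\tau,G)}\varepsilon_{\operatorname{level}(G)}.$$

*Proof.* For each triple, fix such a set $T(G,y)$, called its *core*, and fix a certificate. Take a load on the union of $B$ and all these sets. The set $W$ receives less than $|W|$ in total, of which $\omega(B)$ comes from $B$.

Say that a triple has *type 1* if its core sends at least $1/4$ to $W$. A seed in the core contains $u$ and a label of $G$, and these two coordinates determine the triple. So a seed lies in at most $d^2$ cores.

All other triples have *type 2*. The core of such a triple sends at least $\ell(G)-1/4$ to $G$, and hence more than $\ell(G)-1/2$ to the labels of $G$ outside $W$. Therefore every label of $G$ lies outside $W$ and receives more than $1/2$ from seeds containing $u$. In particular, the certificate is disjoint from $B$.

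Triples sharing a label $z$ have distinct values of $u$. Each seed contains at most $d$ of these values, and $z$ receives less than $1$. So $z$ is a label in at most $2d$ triples of type 2. Consequently, a seed lies in at most $2d^2$ certificates of type 2.

Use the cores for type 1 and the certificates for type 2. Each chosen set avoids $B$ and sends at least $\varepsilon_{\operatorname{level}(G)}/2$ to $W$. No seed is counted more than $3d^2$ times, and the inequality follows. ∎

**Lemma 9.** *There is $\kappa'=\kappa'(d)>0$ with the following property. If all objects created before $\rho$ are good, then every tree with root $\rho$ satisfies*
$$|\rho|>\nu+\kappa'E.$$

*Proof.* Let $\sigma$ be an uncrowded non-root node of level $j$ with $h(\sigma)>0$. Choose a face $\tau$ occurring in at least $2^{-d}h(\sigma)$ of its new helpers. Since these helpers are new, $\tau$ contains a label $u$ of $\sigma$. Form the triples $(u,\tau,G)$ for all early children $G$ of $\tau$ created before $\sigma$.

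These children have some level $l\ge j$, and there are at least $\min(2^{-d}h(\sigma),\eta N_l)$ of them. Since $h(\sigma)=O(N_j)$, they contribute $\Omega(h(\sigma)/N_j)$ to the sum in Lemma 8.

We check the hypotheses of that lemma. Different uncrowded nodes give different coordinates $u$. Since $G\ne\sigma$ and $|G|\le|\sigma|$, we can choose $y\in\sigma\setminus G$. The seeds of $T(G,y)$ contain $u$ but not $y$. On the other hand, $\sigma$ is uncrowded, so a seed of $B$ containing $u$ must contain all of $\sigma$. Thus $T(G,y)\cap B=\emptyset$.

Lemma 8 now gives the result, because
$$|W|\le|\rho|+\sum_{\sigma\ne\rho}\ell(\sigma)-\tfrac12\#\{\text{crowded nodes}\}.\qquad∎$$

**Lemma 10.** *Every object of level less than $K$ is good.*

*Proof.* Induct on the order of creation. Let $G$ have level $k<K$.

For a tree with root $G$, Lemmas 7 and 9, together with (6) and (8), give
$$d>(\kappa'-C/N_{k-1})E-o(1).$$
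Hence $E=O(1)$. The error $C(\iota+E)/N_{k-1}+\xi J$ in Lemma 7 is then $O(1/N_{k-1})=o(\varepsilon_k)$. This proves (A).

For (B), let $G_1,\dots,G_m$ be the early children of $\tau$, where $m=\lceil\eta N_k\rceil$. They precede $G$, so they are good. Their labels are disjoint, so a seed lies in at most $d$ of their certificates. A load on the union of these certificates sends less than $d$ to $\tau$. Hence at most $d^2/\kappa\le m/2$ of the $G_i$ fail to be normal.

For each normal $G_i$, use the certificate $T(G_i,y_i)$ with $y_i\in G\setminus G_i$. By (9), the union of these sets forces $m\varepsilon_k/(4d)\ge2\kappa$ on $\tau$. None of its seeds contains $G$, so it is disjoint from any $T(G,y)$. Adding one set $T(G,y)$ gives a set that forces $\ell(G)-o(1)+2\kappa$ on $G$. This proves (B). ∎

All constants and size bounds were fixed before this induction, so they do not depend on its length.

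Now let $\rho$ be the object of level $K$, and take its tree with no forbidden coordinate. It has no helpers, and $\varphi(\rho,\emptyset)=F_K=d-K=|\rho|$. Lemmas 7 and 9 give
$$(\kappa'-C/N_{K-1})E<\xi J. \tag{10}$$
In (L) we have $\xi=0$, so (10) is a contradiction. **This proves Proposition 6 for line percolation.**

## 7. The exceptional case in (H)

We must recover the loss $\xi J$. It arises because we marked a line that the true process may not yet have infected. Keep the tree used in (10).

By (8), $\xi J=o(1/N_1)$. A nonzero $E$ is at least $1/N_1$, so (10) gives $E=0$. Thus no node has a new helper, and no node is crowded. In particular, *a node contains a label of $\sigma$ only if it is $\sigma$ or lies below $\sigma$.*

Let $P$ be a node at which rule (a) occurs, and let $Y_P$ be the set $Y$ with which Grow is called on $P$. Every element of $Y_P$ is a label of a node of level at least 2. Indeed, $\varphi$ is nonincreasing in $|Y|$, so an earlier sibling of an attached non-seed can be skipped only because its label is already in $Y$.

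Let $s$ be the first child of $P$ to which (a) applies. Since $\varphi(P,Y_P)\ge1>\xi$, it is not the first child. Every earlier child is considered with $r-|Y|\ge2q+2$, so is attached, and its two labels lie outside $Y_P$. No child from $s$ onwards is attached.

Hence the child $t$ just before $s$ is considered with $r-|Y|=2q+3$, and $|S(t)|\ge2q+3$. If this inequality is strict, the use of (P4) at $t$ in Lemma 7 has at least $\alpha\ge\xi$ to spare, which cancels the loss at $P$. Let $\mathcal J$ be the set of remaining nodes $P$, those with $|S(t)|=2q+3$. Then
$$|W|-\omega(B)\le\xi|\mathcal J|=o(1/N_1). \tag{11}$$

Put $A_0=\bigcup_{G\in B}S(G)$ and $W^+=W\cup V(A_0)$, so that $|W^+|\le|W|+|A_0|$. Suppose $A_1\subseteq A\setminus A_0$ is bounded, and each of its points has at most one coordinate outside $W^+\cup X$, for some coordinate set $X$. Sparsity applied to $A_0\cup A_1$, together with (11), gives
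$$\alpha|A_1|<|X\setminus W^+|+\xi|\mathcal J|. \tag{12}$$
We shall contradict (12).

### Additional initial points for each $P\in\mathcal J$

One of the two lines through $t$ in the plane $P$ contains at most $q+1$ points of $S(t)$. Call it $\Lambda=P\cup\{u\}$.

Let $U$ be the covered set just before $s$ is created. Let $U'$ be the set of points covered at that time by marked faces other than $\Lambda$. Let $x=x_P$ be the first infected point of the plane $P$ outside $A\cup U'$. Then either $x=s$, or $x$ lies on $\Lambda$ and is infected before $s$. Define:

* $X_P=x\setminus t$, which has two elements if $x=s$ and one otherwise;
* $S_P$, the set of neighbours of $x$ in $A\setminus U$, each of which contains an element of $X_P$;
* $h_P$, the number of pairs $(\tau,G)$ such that $\tau\subset x$, $\tau\not\subseteq P$, and $G\ne t$ is a child of $\tau$ created before $s$.

Since $x\notin U'$, these faces $\tau$ are uncovered, so $h_P=O(N_1)$ as in (6).

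Let $Y$ be the set in use when Grow considers $s$. A neighbour of $x$ in $U'$ contains a marked face $\tau\cup\{v\}\ne\Lambda$, where $\tau\subset x$ and $v\notin x$. The coordinate $v$ determines the neighbour. There are three cases.

* If $\tau\subseteq P$, then $v\in Y\setminus\{u\}$.
* If $\tau\not\subseteq P$ and the mark comes from $t$, then $x$ lies on $\Lambda$ and $v$ is the other label of $t$. Again $v\in Y\setminus\{u\}$.
* Otherwise $v$ is a label of a pair counted by $h_P$.

So at most $|Y|-1+2h_P=r-2q-2+2h_P$ neighbours of $x$ lie in $U'$.

By the choice of $x$, all neighbours infected before it lie in $A\cup U'$. Those outside $U'$ either belong to $S_P$, or lie on $\Lambda$ and belong to $S(t)$. Therefore
$$|S_P|\ge|X_P|(q+1)-2h_P-\chi_P. \tag{13}$$
Here $\chi_P=1$ if $x=s$ and its neighbour on $\Lambda$ belongs to $S(t)$, and $\chi_P=0$ otherwise. In particular, $\alpha|S_P|\ge|X_P|-o(1)$.

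In the next two steps, $z$ denotes the label of $P$ when $P\ne\rho$.

**Step 1: $X_P\cap W^+=\emptyset$.** We first show that $|S_P\cap A_0|=o(r)$. If $x=s$, then $S_P=S(s)$ and $s\notin B$, so the intersection is empty.

Suppose instead that $x$ lies on $\Lambda$. The seeds below $P$ precede $s$, so their sets $S(G)$ lie in $U$ and miss $S_P$. Any other seed of $B$ contains neither $z$ nor $u$, so it has at most two common neighbours with $x$. Since $|B|=o(r)$ by (7), the claim follows.

Now (12), with $A_1=S_P\setminus A_0$ and $X=X_P$, gives $X_P\cap W^+=\emptyset$. It follows that $S_P\cap A_0=\emptyset$ and $\chi_P=0$.

**Step 2: the sets $S_P$ are pairwise disjoint.** Let $P\ne P'$. By Step 1, $x_{P'}$ contains neither $z$ nor $u$. If $x_P$ and $x_{P'}$ are both seeds, they are therefore distinct seeds, and $S_P\cap S_{P'}=\emptyset$.

Otherwise, by symmetry, suppose $x_P$ lies on $\Lambda$. The two points differ in at least two coordinates, so $|S_P\cap S_{P'}|\le2$. Applying (12) to $S_P\cup S_{P'}$ and $X_P\cup X_{P'}$ shows that $X_P\cap X_{P'}=\emptyset$. The two points then differ in at least three coordinates, so they have no common neighbour.

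**Step 3: $h_P=0$.** Suppose not. Choose a face $\tau$ occurring in at least $2^{-d}h_P$ of the pairs, and choose $u_1\in\tau\setminus P$. Form the triples $(u_1,\tau,G)$ for the early children $G\ne t$ of $\tau$ created before $s$. If their level is $l$, there are at least $\min(2^{-d}h_P,\eta N_l-1)$ of them.

By Step 1, no seed of $B$ other than $t$ can contain $u_1$. So $T(G,y)$ avoids $B$ for $y\in t\setminus G$.

Treat $x$ as an additional seed with $S(x)=S_P$, and apply Lemma 8 to $B\cup\{x\}$ and $W\cup X_P$. The load required in its proof exists. Indeed, $S_P$ misses $A_0$, and the cores and certificates consist of seeds created before $s$, whose sets $S(G)$ lie in $U$. Using (11) and (13), we obtain
$$\Omega(h_P/N_1)\le|W|+|X_P|-\omega(B)-\alpha|S_P|\le o(1/N_1)+2\alpha h_P.$$
Since $\alpha=o(1/N_1)$, this is impossible for $h_P\ge1$.

**Conclusion.** Now (13) gives $\alpha|S_P|\ge|X_P|+\xi$ for every $P\in\mathcal J$. Taking $A_1=\bigcup_PS_P$ and $X=\bigcup_PX_P$ contradicts (12). This completes the proofs of Proposition 6 and Theorem 1. ∎

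## 8. The exponent exists for every threshold

We prove Theorem 3 using closures in the style of Shelah and Spencer [5]. Related variational formulas appear in [3] for the Hamming plane and in [4] for graph bootstrap percolation. Run the process on $\mathbb N^d$, and put
$$\beta_K=\sup_D\ \min_{\emptyset\ne B\subseteq D}\frac{|V(B)|}{|B|},$$
where $D$ ranges over the finite sets that infect a $K$-flat. In either model, a $K$-flat is eventually infected if and only if some $r\times\dots\times r$ grid in it is.

Let $A$ be the random set with $p=n^{-\beta}$. If $\beta<\beta_K$, choose $D$ with $|V(B)|>\beta|B|$ for every nonempty $B\subseteq D$. The number $Z$ of copies of $D$ in $A$ satisfies
$$\operatorname{Var}Z/(\mathbb EZ)^2=O\Big(\sum_{\emptyset\ne B\subseteq D}n^{\beta|B|-|V(B)|}\Big)\to0.$$
Infecting a grid involves only finitely many points, so for large $n$ a copy of $D$ infects a $K$-flat of $[n]^d$. Hence $\vartheta_K(p)\to1$.

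Now let $\beta>b>\beta_K$. Put $m=dr^d$ and fix $Q>2m/(\beta-b)$. With probability tending to one, $|V(B)|\ge\beta|B|$ for all $B\subseteq A$ with $|B|\le Q$. Assume this holds.

For a set $X$ of at most $m$ coordinates, maximise
$$\delta_X(B)=b|B|-|V(B)\setminus X|$$
over these sets $B$. Every maximiser has size at most $Q/2$. For $X\subseteq X'$,
$$\delta_{X'}(B\cup B')-\delta_{X'}(B')\ge\delta_X(B)-\delta_X(B\cap B').$$
So there is a largest maximiser $C(X)$, and $C(X)\subseteq C(X')$. Also $C(\emptyset)=\emptyset$.

Put $\bar X=X\cup V(C(X))$. Call a finite set $D\subset\mathbb N^d$ *safe for $X$* if $|V(B)\setminus\bar X|\ge b|B|$ for all $B\subseteq D$. By maximality, $C(X')\setminus C(X)$ is safe for $X$. Call a point $x\in[n]^d$ *reachable* if $C(x)\cup D$ infects $x$ for some $D$ that is safe for $x$. Every $x\in A$ is reachable, since $x\in C(x)$.

Suppose $x_1,\dots,x_j$ are reachable, using $D_1,\dots,D_j$. Rename the coordinates of $D_i$ outside $\bar x_i$ with values greater than $n$, using different values for different $i$. If $X'=X\cup x_1\cup\dots\cup x_j$ has at most $m$ elements, then
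$$\big(C(X')\setminus C(X)\big)\cup D_1\cup\dots\cup D_j$$
is safe for $X$. Together with $C(X)$, it infects all the $x_i$.

Take $X=x$, where $x$ is infected by $r$ reachable points. This shows that $x$ is reachable, so by induction every infected point is reachable.

If a $K$-flat were infected, we could take $X=\emptyset$ and let the $x_i$ form a grid in that flat. We would obtain a finite set that infects a $K$-flat and is safe for $\emptyset$. This gives $\beta_K\ge b$, a contradiction. Hence $\vartheta_K(p)\to0$.

Finally, Section 3 gives $\beta_K\ge1+\alpha_K$. ∎
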